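\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Tangent-point energies of curves at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strzelecki and von der Mosel proved that the image of a rectifiable curve is a topological manifold if the inverse tangent-point radius $1/r$ is square integrable. We find the exact threshold: for convex $\Phi$, integrability of $\Phi(1/r)$ forces the manifold property if and only if $\int^\infty\Phi(k)k^{-3}\,dk=\infty$. Next, for every $q>1$ and every simple rectifiable arc, we bound the $W^{1-1/q,q}$-seminorm of the unit tangent by $\frac q{q-1}\E_q^{1/q}$, where $\E_q=\iint r^{-q}$. No smallness or a priori regularity is needed. This identifies the curves of finite $\E_2$-energy and confirms a conjecture of those authors on the mean oscillation of the tangent. Finally, we compare $\E_2$ with the M\"obius energy $\M$. All simple closed curves in $\R^n$ satisfy
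\[
\tfrac18(\E_2-4\pi^2)\le \M-4\le\tfrac12\E_2,
\]
and the factors $\frac18$ and $\frac12$ are both optimal.

\medskip
\noindent Mathematics Subject Classification (2020): 28A75, 46E35, 53A04, 57K10
\end{abstract}

\section{Introduction}

A runner moves with unit speed along a closed track $\gamma\subset\R^n$, and a spectator seated at a point $y$ of the track follows her through a telescope. When she passes the point $x$, heading along the line $\ell(x)$, the telescope turns with angular speed $\frac12k(x,y)$, where
\[
k(x,y):=\frac{2\dist(y,\ell(x))}{|x-y|^2}=\frac1{r(x,y)} .
\]
Here $r(x,y)$ is the \emph{tangent-point radius}, the radius of the circle through $y$ that touches $\gamma$ at $x$. Suppose that there is a spectator at every point, and that on average the telescopes do not turn too fast. We shall determine how weak this average may be if it is to rule out forks and crossings. We shall also see that the mean square already contains a great deal of quantitative information.

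Let $\Gamma\colon S_L=\R/L\mathbb Z\to\R^n$, $n\ge2$, be parametrized by arclength, not necessarily injectively. Its image $\gamma$ has an approximate tangent line $\ell(x)$ at $\Hm^1$-almost every point. For $\Phi\colon[0,\infty)\to[0,\infty)$ we put
\[
\E_\Phi(\gamma):=\int_\gamma\int_\gamma\Phi\bigl(k(x,y)\bigr)\,d\Hm^1(x)\,d\Hm^1(y),
\]
and we write $\E_q$ if $\Phi(k)=k^q$. These energies go back to Buck and Orloff \cite{BO} and to Gonzalez and Maddocks \cite{GM}. (Integrating over the parameters, as in \cite{SvdM}, gives a value at least as large, and the same value for injective $\Gamma$.)

Strzelecki and von der Mosel \cite[Theorem 1.1]{SvdM} showed that $\gamma$ is a manifold whenever $\E_q$ is finite for some $q\ge2$. The exponent $2$ cannot be lowered, but square integrability is not the true threshold.

\begin{theorem}[Threshold for self-avoidance]\label{thm:mfd}
Let $\Phi\colon[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$. If
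\begin{equation}\label{eq:div}
\int_1^\infty\frac{\Phi(k)}{k^3}\,dk=\infty,
\end{equation}
then every $\gamma$ with $\E_\Phi(\gamma)<\infty$ is homeomorphic to a circle or to a closed interval. If \eqref{eq:div} fails, then a smooth planar figure eight has finite $\E_\Phi$-energy.
\end{theorem}

Thus growth like $k^2/\log k$ suffices, whereas growth like $k^2/(\log k)^{1+\epsilon}$ does not.

Once $\gamma$ is known to be a manifold, it can be parametrized injectively. By a \emph{simple curve} we mean an injective arclength parametrization $\Gamma\colon I\to\R^n$, where $I$ is a compact interval or $S_L$. For $q>2$ the tangent of a simple curve of finite energy is H\"older continuous with exponent $1-2/q$ \cite[Theorem 1.3]{SvdM}, and Blatt \cite{Bl13} identified the energy space as $W^{2-1/q,q}$. Blatt and Reiter \cite{BR} did the same for the two-parameter family
\[
\TP^{p,q}(\Gamma):=\int_I\int_I\frac{\dist\bigl(\Gamma(t),\ell(\Gamma(s))\bigr)^q}{|\Gamma(s)-\Gamma(t)|^p}\,ds\,dt
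\]
in the range $q+2<p<2q+1$. The following estimates hold at, above and below the scale-invariant exponents.

\begin{theorem}[Regularity]\label{thm:reg}
For every simple curve $\Gamma\colon I\to\R^n$ and every $q>1$,
\begin{equation}\label{eq:reg}
\int_I\int_I\frac{|\Gamma'(s)-\Gamma'(t)|^q}{|s-t|^q}\,ds\,dt\le\Bigl(\frac q{q-1}\Bigr)^q\E_q(\Gamma).
\end{equation}
Moreover, for all $q\ge1$ and $p>q+1$,
\begin{equation}\label{eq:regpq}
\int_I\int_I\frac{|\Gamma'(s)-\Gamma'(t)|^q}{|s-t|^{p-q}}\,ds\,dt\le\frac{q\,4^q}{p-q-1}\,\TP^{p,q}(\Gamma).
\end{equation}
\end{theorem}

These estimates are local, since they apply to every subarc. For $q>2$, Morrey's embedding turns \eqref{eq:reg} into the H\"older estimate of \cite[Theorem 1.3]{SvdM}, now with no restriction on the length of the subarc. For $q=2$ it was conjectured at the end of the introduction of \cite{SvdM} that $\Gamma'$ has vanishing mean oscillation, controlled by the local energy. This is indeed so.

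\begin{corollary}[The critical energy space]\label{cor:space}
One has $\E_2(\gamma)<\infty$ if and only if $\gamma$ is the image of a simple curve $\Gamma$ with $\Gamma'\in W^{1/2,2}$. In that case $\Gamma$ is bi-Lipschitz, and on every subarc $J$ the mean value $(\Gamma')_J$ satisfies
\begin{equation}\label{eq:vmo}
\frac1{|J|}\int_J|\Gamma'-(\Gamma')_J|^2\,ds\le2\,\E_2(\Gamma|_J).
\end{equation}
In particular, $\Gamma'$ has vanishing mean oscillation.
\end{corollary}

The closest earlier work is that of Blatt, Reiter, Schikorra and Vorderobermeier \cite{BRSV} on the scale-invariant energies $\TP^{q+2,q}$, $q>1$. (Note that $\E_2=4\TP^{4,2}$.) They prove that suitably normalized $C^1$-embeddings of bounded energy subconverge to a bi-Lipschitz simple curve of finite energy. They control its critical Sobolev norm where the local energy is small, which is away from finitely many points. They leave open whether the limit lies in the critical Sobolev space globally; see Theorem 1.2 and Remark 1.4 in the arXiv version of \cite{BRSV}. By \eqref{eq:regpq} it does.

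The space in Corollary \ref{cor:space} is also the energy space \cite{Bl12} of O'Hara's \emph{M\"obius energy} \cite{OH,FHW},
\[
\M(\Gamma):=\int_{S_L}\int_{S_L}\Bigl(\frac1{|\Gamma(s)-\Gamma(t)|^2}-\frac1{|s-t|^2}\Bigr)ds\,dt .
\]
Comparing the two energies through that space produces constants that depend on the bi-Lipschitz constant of $\Gamma$. Our last theorem shows that the energies are comparable with universal constants, and it finds the best ones. Recall that circles have $\E_2=4\pi^2$ and $\M=4$.

\begin{theorem}[Comparison with the M\"obius energy]\label{thm:comp}
Every simple closed curve in $\R^n$ satisfies
\begin{equation}\label{eq:comp}
\tfrac18\bigl(\E_2-4\pi^2\bigr)\le\M-4\le\tfrac12\,\E_2 .
\end{equation}
Furthermore:
\begin{enumerate}
\item[\rm(i)] There are two sequences of planar curves with $\E_2\to\infty$ along which $\M/\E_2$ tends to $\frac18$ and to $\frac12$, respectively.
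\item[\rm(ii)] Planar curves satisfy $\M-4\le\frac12(\E_2-4\pi^2)$.
\item[\rm(iii)] There is an absolute constant $C$ such that $\M-4\le C(\E_2-4\pi^2)$ for all simple closed curves in all dimensions.
\end{enumerate}
\end{theorem}

\begin{corollary}[Distortion]\label{cor:dist}
For every simple closed curve and all $s,t\in S_L$,
\[
|s-t|\le\exp\bigl(\tfrac52+\tfrac1{16}\E_2(\Gamma)\bigr)\,|\Gamma(s)-\Gamma(t)| .
\]
\end{corollary}

This is an explicit form of the self-repulsion of $\E_2$, which for $C^1$-curves follows qualitatively from \cite{BRSV}. More generally, whatever is bounded by $\M$ is now bounded by $\E_2$. By \cite{FHW}, rectifiable knots of finite $\E_2$-energy are tame, and only finitely many knot types occur below each energy level; for smooth knots see Buck and Simon \cite{BS}. In the plane, the closed curves of finite energy are the Weil--Petersson curves \cite{Bi}. Martino and Wang \cite{MW} bound their Loewner energy by $6\pi^{-2}(\M-4)$, so by (ii) it is at most $3\pi^{-2}(\E_2-4\pi^2)$.

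\medskip

Let us describe the proofs. The interpretation of $k/2$ as an angular speed is due to Blatt, see \cite[\S5]{Vo}. It was used there, and by D\"ohrer and Dohmen \cite{DD}, to show that circles minimize tangent-point energies. We use it locally (Section \ref{sec:chords}). As the runner leaves a spectator, his telescope points along the tangent, so the angle between tangent and chord is bounded by an integral of $k$. This replaces the $\beta$-numbers of \cite{SvdM}. Together with a convexity argument it gives Theorem \ref{thm:mfd} (Section \ref{sec:mfd}), and together with Hardy's inequality it gives Theorem \ref{thm:reg} (Section \ref{sec:reg}).

The inequalities \eqref{eq:comp} come from two exact identities, proved in Section \ref{sec:id}. For smooth curves in $\R^3$ the first one reads
\begin{equation}\label{eq:smooth}
\tfrac12\E_2=\M-4+\iint\Gamma''(s)\cdot\Gamma''(t)\,\log\frac1{|\Gamma(s)-\Gamma(t)|}
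+\iint\frac{\det\bigl(\Gamma'(s),\Gamma'(t),\Gamma(s)-\Gamma(t)\bigr)^2}{|\Gamma(s)-\Gamma(t)|^4}.
\end{equation}
The first integral is the logarithmic energy of the curvature vector, and is therefore nonnegative. We start from the cosine formula of Doyle and Schramm, see \cite{KS}. Related decompositions of $\M$ into M\"obius invariant parts appear in \cite{IN,OS}. Parts (i)--(iii) of Theorem \ref{thm:comp} are proved in Section \ref{sec:opt}.

One question remains open. We expect that (iii) holds with $C=\frac12$ in every dimension, that is, that the two integrals in \eqref{eq:smooth} always add up to at least $2\pi^2$. We can prove this only for planar curves, where conformal mapping is available.

\subsection*{Notation}
Let $\Gamma\colon I\to\R^n$ be simple. If $I=S_L$, then $|s-t|$ is the intrinsic distance and $[s,t]$ the shorter arc, and we choose real representatives whose difference is at most $L/2$. For $s\ne t$ we set
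\[
\sigma:=|s-t|,\qquad\rho:=|\Gamma(s)-\Gamma(t)|,\qquad u(s,t):=\sgn(s-t)\,\frac{\Gamma(s)-\Gamma(t)}\rho=u(t,s).
\]
Let $\alpha(s,t)\in[0,\pi]$ be the angle between $\Gamma'(s)$ and $u(s,t)$, let $\beta(s,t):=\alpha(t,s)$, and put
\[
a:=\cos\alpha,\qquad b:=\cos\beta,\qquad c:=\Gamma'(s)\cdot\Gamma'(t).
\]
With $k(s,t):=k(\Gamma(s),\Gamma(t))$ we have $k(s,t)=2\sin\alpha/\rho$ and $k(t,s)=2\sin\beta/\rho$. Double integrals without limits are taken over $I\times I$, and
$[\Gamma']_J^2:=\int_J\int_J|\Gamma'(s)-\Gamma'(t)|^2\sigma^{-2}\,ds\,dt$.
We use Hardy's inequalities: if $g\ge0$ and $G(x)=\int_0^xg$, then for $q>1$ and $h>0$,
\begin{equation}\label{eq:hardy}
\int_0^h\frac{G^q}{x^q}\le\Bigl(\frac q{q-1}\Bigr)^q\int_0^hg^q,\qquad\int_0^h\frac{G^2}{x^4}\le\frac49\int_0^h\frac{g^2}{x^2}.
\end{equation}

\section{Turning of chords}\label{sec:chords}

\begin{lemma}\label{lem:turn}
Let $\Gamma$ be simple. For almost every $s$, the function $t\mapsto\alpha(s,t)$ is locally Lipschitz away from $s$, tends to $0$ as $t\to s$, and satisfies $|\partial_t\alpha|\le\sin\beta/\rho$ almost everywhere. Hence
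\begin{equation}\label{eq:turn}
\alpha(s,t)\le\frac12\int_{[s,t]}k(\tau,s)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Take $s$ such that $\Gamma'(s)$ exists and has length one. Then $u(s,t)\to\Gamma'(s)$ as $t\to s$. Since $\Gamma$ is injective and Lipschitz, $u(s,\cdot)$ is locally Lipschitz away from $s$, with
\[
|\partial_tu|=\frac{|\Gamma'(t)-b\,u|}\rho=\frac{\sin\beta}\rho=\frac12k(t,s).
\]
It remains to note that $\alpha(s,t)$ is the spherical distance from $u(s,t)$ to the fixed point $\Gamma'(s)$. (On $S_L$, the map $u$ changes sign at the antipode of $s$, and each half of $S_L$ is treated separately.)
\end{proof}

\begin{lemma}\label{lem:excess}
If $\Gamma\colon[0,l]\to\R^n$ is simple, then
\[
l-|\Gamma(l)-\Gamma(0)|\le\frac12\int_0^l\int_0^lk(t,s)\,dt\,ds .
\]
\end{lemma}

\begin{proof}
The Lipschitz function $s\mapsto\rho(s,0)$ has derivative $\cos\alpha(s,0)$. The left-hand side therefore equals $\int_0^l(1-\cos\alpha(s,0))\,ds$. Now use $1-\cos\alpha\le\alpha$ and \eqref{eq:turn}.
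\end{proof}

\section{The threshold for branch points}\label{sec:mfd}

\noindent\textbf{Proof of Theorem \ref{thm:mfd}.}
Assume \eqref{eq:div}, and suppose that $\gamma$ is homeomorphic neither to a circle nor to an interval. We show that $\E_\Phi(\gamma)=\infty$.

\step{Step 1. The energy density near a branch point.}
The set $\gamma$ contains three simple arcs which start at a common point $x_0$ and are otherwise disjoint. This is a purely topological fact; see \cite[Section 3, Step 1]{SvdM}. (The three sets found there are continuous images of an interval, so each contains a simple arc starting at $x_0$.) The arcs have finite length. Parametrize initial pieces of them by arclength, $\Gamma_i\colon[0,h_0]\to\gamma$ with $\Gamma_i(0)=x_0$. Their tangent lines agree almost everywhere with those of $\gamma$.

For $h\le h_0$ let $Y_h:=\bigcup_i\Gamma_i([0,h])$, so that $\Hm^1(Y_h)=3h$. Since
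\[
\sum_{i<j}|\Gamma_i(h)-\Gamma_j(h)|^2\le3\sum_i|\Gamma_i(h)-x_0|^2\le9h^2,
\]
two of the three endpoints are at distance at most $\sqrt3\,h$. The corresponding pieces form a simple arc of length $2h$, and Lemma \ref{lem:excess} gives
\[
\int_{Y_h}\int_{Y_h}k\ \ge\ 2(2-\sqrt3)\,h\ \ge\ \frac h2 .
\]
Given $\lambda\ge\lambda_0:=1/(36h_0)$, we choose $h=1/(36\lambda)$ and obtain
\begin{equation}\label{eq:tail}
\int_\gamma\int_\gamma(k-\lambda)_+\ \ge\ \frac h2-9h^2\lambda=\frac1{144\,\lambda}.
\end{equation}

\step{Step 2. Convexity.}
There is a locally finite measure $m\ge0$ on $[0,\infty)$ with $\Phi(k)=\int(k-\lambda)_+\,dm(\lambda)$. The integral $\int_1^\infty(k-\lambda)_+k^{-3}\,dk$ equals $1/(2\lambda)$ for $\lambda\ge1$ and is at most $1$ for $\lambda<1$. Thus \eqref{eq:div} says that $\int_{[\lambda_0,\infty)}\lambda^{-1}dm(\lambda)=\infty$. Integrating \eqref{eq:tail} with respect to $m$, we find $\E_\Phi(\gamma)=\infty$.

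\step{Step 3. The figure eight.}
Let $\Gamma$ be a smooth closed planar curve whose only multiple point $\Gamma(s_0)=\Gamma(t_0)$ is a transversal double point. Then $k(s,t)$ is bounded outside any neighbourhood of $(s_0,t_0)$ and $(t_0,s_0)$. At a small distance $d$ from either of these pairs, transversality gives $k\le2/|\Gamma(s)-\Gamma(t)|\le C/d$. Since $\Phi$ is nondecreasing, polar coordinates show that the energy is finite provided that
\[
\int_0^1\Phi(C/x)\,x\,dx=C^2\int_C^\infty\Phi(k)k^{-3}\,dk<\infty .
\]
This is the case when \eqref{eq:div} fails. \qed

\section{Regularity of the tangent}\label{sec:reg}

\noindent\textbf{Proof of Theorem \ref{thm:reg}.}
Apply \eqref{eq:turn} and the first inequality in \eqref{eq:hardy} on either side of $s$, and integrate over $s$. This yields
\[
\iint\frac{\alpha^q}{\sigma^q}\le\Bigl(\frac q{q-1}\Bigr)^q2^{-q}\,\E_q(\Gamma),
\]
and by symmetry the same holds for $\beta$. Since $|\Gamma'(s)-\Gamma'(t)|\le\alpha+\beta$, Minkowski's inequality gives \eqref{eq:reg}.

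For \eqref{eq:regpq}, set $\Psi(\alpha):=\int_0^\alpha\sin^{q-1}x\,dx$. We have $q\Psi(\alpha)\ge\sin^q\alpha$ for $\alpha\le\pi/2$, and hence $q\Psi(\alpha)\ge1$ for $\alpha\ge\pi/2$. In both cases
\[
|\Gamma'(s)-u|^q=\bigl(2\sin\tfrac\alpha2\bigr)^q\le q\,2^q\,\Psi(\alpha).
\]
By Lemma \ref{lem:turn} and the chain rule,
\[
\Psi(\alpha(s,t))\le\int_{[s,t]}\frac{\sin^{q-1}\alpha\,\sin\beta}\rho\,(s,\tau)\,d\tau .
\]
We multiply by $|s-t|^{q-p}$, integrate, and carry out the integration in $t$ first. Using $\sigma\ge\rho$ and H\"older's inequality, we get
\[
\iint\frac{\Psi(\alpha)}{\sigma^{p-q}}\le\frac1{p-q-1}\iint\frac{\sin^{q-1}\alpha\,\sin\beta}{\rho\,\sigma^{p-q-1}}\le\frac1{p-q-1}\iint\frac{\sin^q\alpha}{\rho^{p-q}}=\frac{\TP^{p,q}(\Gamma)}{p-q-1}.
\]
Now \eqref{eq:regpq} follows from
$|\Gamma'(s)-\Gamma'(t)|^q\le2^{q-1}\bigl(|\Gamma'(s)-u|^q+|\Gamma'(t)-u|^q\bigr)$. \qed

\medskip

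The converse direction is elementary and essentially known \cite{Bl12,Bl13}. We record it in the form needed later. Put
\[
\omega(s,t):=(1-a)+\Bigl(1-\frac\rho\sigma\Bigr)\ \ge 0.
\]

\begin{lemma}\label{lem:conv}
Let $\Gamma$ be simple with $[\Gamma']_I<\infty$. Then $\Gamma$ is bi-Lipschitz, $\iint\omega\,\sigma^{-2}<\infty$, and $\E_2(\Gamma)<\infty$. A simple closed curve has $\M(\Gamma)<\infty$ if and only if $[\Gamma']_I<\infty$.
\end{lemma}

\begin{proof}
The mean value of $\Gamma'$ on $J=[s,t]$ is $(\rho/\sigma)u$. Hence
\begin{equation}\label{eq:var}
1-\frac{\rho^2}{\sigma^2}=\frac1\sigma\int_J|\Gamma'-(\Gamma')_J|^2=\frac1{2\sigma^2}\int_J\int_J|\Gamma'(\tau)-\Gamma'(\tau')|^2\,d\tau\,d\tau'\le\frac12[\Gamma']_J^2 .
\end{equation}
The right-hand side tends to $0$ uniformly as $\sigma\to0$. Together with injectivity and compactness, this shows that $\Gamma$ is bi-Lipschitz.

The quantity $1-a\rho/\sigma$ is at least $1-\rho/\sigma$, and also at least $(1-a)/2$. Therefore
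\begin{equation}\label{eq:omega}
\omega\le3\Bigl(1-\frac{a\rho}\sigma\Bigr)=\frac3{2\sigma}\int_J|\Gamma'(s)-\Gamma'(\tau)|^2\,d\tau,
\end{equation}
and Fubini's theorem gives $\iint\omega\,\sigma^{-2}\le\frac34[\Gamma']_I^2$. Both $\sin^2\alpha/\rho^2$ and $\rho^{-2}-\sigma^{-2}$ are at most $2\omega/\rho^2$. So $\E_2$ is finite, and for closed curves so is $\M$.

Conversely, $\M\ge\iint(1-\rho^2/\sigma^2)\sigma^{-2}$. Insert the double integral from \eqref{eq:var}. A pair $\tau,\tau'$ at distance $d\le L/6$ lies in $[s,t]$ for a set of pairs $(s,t)$ of measure at least $d^2$ on which $\sigma\le3d$. It is thus counted with weight at least $d^{-2}/162$. Hence $\M<\infty$ implies $[\Gamma']_I<\infty$.
\end{proof}

\noindent\textbf{Proof of Corollary \ref{cor:space}.}
If $\E_2(\gamma)<\infty$, then by Theorem \ref{thm:mfd} the set $\gamma$ is an arc or a loop of finite length. It is therefore the image of a simple curve $\Gamma$, and \eqref{eq:reg} gives $[\Gamma']_I^2\le4\E_2(\gamma)$. The converse and the bi-Lipschitz property are in Lemma \ref{lem:conv}. Inequality \eqref{eq:vmo} follows from \eqref{eq:var} and \eqref{eq:reg}, applied to the arc $\Gamma|_J$. Its right-hand side tends to $0$ uniformly as $|J|\to0$, by absolute continuity of the integral. \qed

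\section{Two identities for the M\"obius energy}\label{sec:id}

By Theorem \ref{thm:reg} and Lemma \ref{lem:conv}, the energies $\E_2$ and $\M$ of a simple closed curve are both finite or both infinite. From now on we assume that they are finite, so that $\Gamma$ is bi-Lipschitz and $[\Gamma']_I<\infty$. By scale invariance we may take $L=2\pi$.

For almost every $s$ the function $\omega(s,\cdot)\sigma^{-2}$ is integrable. For such $s$ there is a sequence $\epsilon_j\to0$ with
\begin{equation}\label{eq:good}
\omega(s,s+\epsilon_j)+\omega(s,s-\epsilon_j)=o(\epsilon_j).
\end{equation}
This will take care of all boundary terms at the diagonal. We begin with the cosine formula. We include its proof because $\Gamma$ need not be of class $C^1$.

\begin{lemma}\label{lem:cos}
$\displaystyle\M-4=\iint\frac{1+c-2ab}{\rho^2}$.
\end{lemma}

\begin{proof}
The integrand is nonnegative, since $2ab-c$ is the inner product of the unit vectors $\Gamma'(s)$ and $2bu-\Gamma'(t)$. Fix $s$ satisfying \eqref{eq:good}. For almost every $t$,
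\[
\partial_t\,\frac{(\Gamma(s)-\Gamma(t))\cdot\Gamma'(s)}{\rho^2}=\frac{2ab-c}{\rho^2}.
\]
Consequently,
\[
\int_{\sigma>\epsilon_j}\frac{2ab-c}{\rho^2}\,dt=\frac a\rho(s,s-\epsilon_j)+\frac a\rho(s,s+\epsilon_j)=\frac2{\epsilon_j}+o(1).
\]
On the other hand, $\int_{\sigma>\epsilon_j}\sigma^{-2}dt=2/\epsilon_j-2/\pi$. By monotone convergence,
\[
\int\Bigl(\frac1{\rho^2}-\frac1{\sigma^2}\Bigr)dt=\int\frac{1+c-2ab}{\rho^2}\,dt+\frac2\pi .
\]
It remains to integrate over $s$.
\end{proof}

The next proposition is \eqref{eq:smooth}, written so that no second derivatives occur. Define
\[
F(\xi):=\int_{S_L}\bigl(\xi\cdot\Gamma'(s)\bigr)\,\Gamma'(s)\,e^{i\xi\cdot\Gamma(s)}\,ds\in\mathbb C^n,\qquad\xi\in\R^n.
\]
For smooth curves, $-iF(\xi)=\int\Gamma''e^{i\xi\cdot\Gamma}ds$ is the Fourier transform of the curvature vector.

\begin{proposition}\label{prop:upper}
We have $\frac12\E_2=\M-4+\Lambda+W$, where
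\[
\Lambda:=\frac1{\Hm^{n-1}(\Sph^{n-1})}\int_{\R^n}\frac{|F(\xi)|^2}{|\xi|^n}\,d\xi,\qquad W:=\iint\frac{|\Gamma'(s)\wedge\Gamma'(t)\wedge u|^2}{\rho^2}.
\]
\end{proposition}

\noindent\textbf{Proof.}

\step{Step 1. Algebra.}
The Gram determinant of the unit vectors $\Gamma'(s)$, $\Gamma'(t)$, $u$ is
\[
w:=|\Gamma'(s)\wedge\Gamma'(t)\wedge u|^2=1+2abc-a^2-b^2-c^2 .
\]
Expanding the product, one checks that
\[
2-a^2-b^2=(1+c-2ab)+(1-c)(2ab-c)+w .
\]
Divide by $\rho^2$ and integrate. The left-hand side gives $\frac12\E_2$. On the right, the first term gives $\M-4$ by Lemma \ref{lem:cos}, and the last one gives $W$. The middle term is absolutely integrable, because $1-c=\frac12|\Gamma'(s)-\Gamma'(t)|^2$ and $\Gamma$ is bi-Lipschitz. It remains to prove that
\begin{equation}\label{eq:Lambda}
\iint(1-c)\,\frac{2ab-c}{\rho^2}=\Lambda .
\end{equation}

\step{Step 2. The logarithmic kernel.}
Let $K_j(z):=\frac12\int_{1/j}^je^{-\tau|z|^2}\,\frac{d\tau}\tau$ and
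\[
h_j(s,t):=-\partial_t\partial_sK_j\bigl(\Gamma(s)-\Gamma(t)\bigr)=\int_{1/j}^j\bigl(2\tau\rho^2ab-c\bigr)e^{-\tau\rho^2}\,d\tau .
\]
Then $|h_j|\le3/\rho^2$, and $h_j\to(2ab-c)/\rho^2$ almost everywhere. For almost every $s$, the function $h_j(s,\cdot)$ is the derivative of a periodic Lipschitz function, so $\iint h_j=0$. By dominated convergence, the left-hand side of \eqref{eq:Lambda} equals $\lim_j\bigl(-\iint c\,h_j\bigr)$.

Now $K_j(z)=\int_{\R^n}\mu_j(\xi)e^{i\xi\cdot z}d\xi$ with the Schwartz functions
\[
\mu_j(\xi):=\frac12\int_{1/j}^j(4\pi\tau)^{-n/2}e^{-|\xi|^2/(4\tau)}\,\frac{d\tau}\tau .
\]
These are positive and increase to $|\xi|^{-n}/\Hm^{n-1}(\Sph^{n-1})$. Differentiating under the integral sign and using Fubini's theorem, we obtain
\[
-\iint c\,h_j=\int_{\R^n}\mu_j(\xi)\,|F(\xi)|^2\,d\xi .
\]
Monotone convergence yields \eqref{eq:Lambda}. \qed

\medskip

The second identity compares the chords of $\Gamma$ with those of the unit circle. Put
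\[
\rho_0:=2\sin\frac\sigma2,\qquad f:=\log\frac\rho{\rho_0}.
\]

\begin{proposition}\label{prop:lower}
We have $\M-4=\frac18(\E_2-4\pi^2)+\frac12\RR$, where
\[
\RR:=\iint\Bigl((\partial_tf)^2+\frac{e^{-2f}-1+2f}{\rho_0^2}\Bigr)\ \ge0 .
\]
\end{proposition}

\begin{proof}
Fix $s$ satisfying \eqref{eq:good} and write $t=s+x$ with $0<x<2\pi$, so that $\rho_0=2\sin(x/2)$. Primes denote derivatives in $x$. Let $\psi:=(\log\rho_0)'=\frac12\cot(x/2)$. Then $\psi'=-\rho_0^{-2}$ and $\rho_0^{-2}-\psi^2=\frac14$. Since $|\rho'|=|b|$, we also have $\sin^2\beta/\rho^2=\rho^{-2}-(f'+\psi)^2$. Therefore
\begin{align*}
2\Bigl(\frac1{\rho^2}-\frac1{\rho_0^2}\Bigr)-\Bigl(\frac{\sin^2\beta}{\rho^2}-\frac14\Bigr)
&=\frac{e^{-2f}-1}{\rho_0^2}+(f')^2+2f'\psi\\
&=(f')^2+\frac{e^{-2f}-1+2f}{\rho_0^2}+(2f\psi)' .
\end{align*}
Integrate over $\epsilon_j<x<2\pi-\epsilon_j$. At both ends $f=o(\epsilon_j)$ by \eqref{eq:good}, so the last term disappears in the limit. Then integrate over $s$. Since $\iint(\rho_0^{-2}-\sigma^{-2})=4$, the left-hand side gives $2(\M-4)-(\frac14\E_2-\pi^2)$, and the right-hand side gives $\RR$.
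\end{proof}

As $\Lambda$, $W$ and $\RR$ are nonnegative, Propositions \ref{prop:upper} and \ref{prop:lower} prove \eqref{eq:comp}.

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:dist}.}
It is known that $\M$ bounds the distortion \cite{FHW}; we only compute constants. Fix $s\ne t$. For the pair $(s+x,t+y)$ with $h:=|x|+|y|<\sigma/2$, the chord is at most $\rho+h$ and the intrinsic distance is at least $\sigma-h$. The set of these pairs is disjoint from its mirror image in the diagonal, and the integrand of $\M$ is nonnegative. Hence
\[
\M\ge2\int_0^{\sigma/2}4h\Bigl(\frac1{(\rho+h)^2}-\frac1{(\sigma-h)^2}\Bigr)dh\ge8\Bigl(\log\frac\sigma{2\rho}-1\Bigr)-8(1-\log2)=8\log\frac\sigma\rho-16 .
\]
Now insert $\M\le4+\frac12\E_2$. \qed

\section{Energy deficits and optimal constants}\label{sec:opt}

We keep the assumptions and notation of Section \ref{sec:id} and prove the three remaining parts of Theorem \ref{thm:comp}.

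\medskip
\noindent\textbf{Proof of (ii).}
We may assume that $\gamma\subset\R^2=\mathbb C$. By Proposition \ref{prop:upper} it suffices to show that $\Lambda\ge2\pi^2$.

\step{Step 1. Duality.}
Let $\phi\in C_c^\infty(\R^2,\R^2)$, and write $\phi(x)=(2\pi)^{-2}\int\hat\phi(\xi)e^{i\xi\cdot x}d\xi$. Then
\[
\int\Gamma'\cdot(\phi\circ\Gamma)'\,ds=\frac i{(2\pi)^2}\int\hat\phi\cdot F\,d\xi .
\]
If $\phi(z)-z$ is constant near $\gamma$, the left-hand side equals $L$. For such $\phi$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{eq:dual}
L^2\le\frac\Lambda{2\pi}\int_{\R^2}|\nabla\phi|^2 .
\end{equation}

\step{Step 2. A test field.}
Let $g(\zeta)=R\zeta+\sum_{j\ge0}a_j\zeta^{-j}$, $R>0$, map $\{|\zeta|>1\}$ conformally onto the exterior of $\gamma$. The lengths of the curves $g(\{|\zeta|=\theta\})$ tend to $L$ as $\theta\downarrow1$ (see \cite[Chapter 6]{Po}), and $R$ is the mean value of $g'$ on each circle $|\zeta|=\theta$. This gives the classical bound $2\pi R\le L$.

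Fix $\theta>1$. Let $\phi(z):=z-a_0$ on the bounded domain enclosed by $g(\{|\zeta|=\theta\})$. This domain contains $\gamma$, and its area is $\pi(R^2\theta^2-A)$, where $A:=\sum_{j\ge1}j|a_j|^2\theta^{-2j}$. Outside it, define
\[
\phi(g(\zeta)):=\frac{R\theta^2}{\bar\zeta}+\sum_{j\ge1}a_j\zeta^{-j},\qquad|\zeta|\ge\theta .
\]
The two definitions agree on the common boundary, so $\phi$ is Lipschitz. By conformal invariance of the Dirichlet integral,
\[
\int_{\R^2}|\nabla\phi|^2=2\pi(R^2\theta^2-A)+2\pi(R^2\theta^2+A)=4\pi R^2\theta^2\le\frac{L^2\theta^2}\pi .
\]
Since $\phi=O(1/|z|)$ at infinity, we may cut off and mollify, and \eqref{eq:dual} applies to $\phi$. Letting $\theta\downarrow1$, we obtain $\Lambda\ge2\pi^2$. \qed

\medskip
\noindent\textbf{Proof of (iii).}
Put $D:=\frac14\E_2-\pi^2$. Fix $s$, and for $0<x<2\pi$ let $\vartheta(x)$ be the angle between $\Gamma'(s)$ and $\Gamma(s+x)-\Gamma(s)$. As in Lemma \ref{lem:turn}, for almost every $s$ this function runs from $0$ to $\pi$ and satisfies $|\vartheta'|\le\sin\beta/\rho$; compare \cite[Theorem 1.4]{DD}. Thus $\vartheta-x/2$ vanishes at both ends, and
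\[
\int_0^{2\pi}\bigl(\vartheta'-\tfrac12\bigr)^2dx=\int_0^{2\pi}(\vartheta')^2dx-\frac\pi2\le\int\frac{\sin^2\beta}{\rho^2}\,dt-\frac\pi2 .
\]
The integral of the right-hand side over $s$ is $D$; in particular $D\ge0$. Since $|\vartheta-x/2|=|\alpha-\sigma/2|$, the first inequality in \eqref{eq:hardy} gives
\[
\iint\frac{(\beta-\sigma/2)^2}{\sigma^2}=\iint\frac{(\alpha-\sigma/2)^2}{\sigma^2}\le4D .
\]
Now $|\partial_t(\rho-\rho_0)|=|\cos\beta-\cos(\sigma/2)|\le|\beta-\sigma/2|$. The second inequality in \eqref{eq:hardy} then yields
\begin{equation}\label{eq:stab}
\iint\Bigl(\frac{|\partial_t(\rho-\rho_0)|^2}{\sigma^2}+\frac{(\rho-\rho_0)^2}{\sigma^4}\Bigr)\le6D .
\end{equation}

If $D\ge1$, then \eqref{eq:comp} gives $\M-4\le2D+2\pi^2\le(2+2\pi^2)D$. If $D\le1$, then by Corollary \ref{cor:dist} both $\rho$ and $\rho_0$ are comparable to $\sigma$, with absolute constants. In that case $f$ is bounded, and
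\[
e^{-2f}-1+2f\le Cf^2\le C\,\frac{(\rho-\rho_0)^2}{\sigma^2},\qquad
|\partial_tf|\le C\Bigl(\frac{|\partial_t(\rho-\rho_0)|}\sigma+\frac{|\rho-\rho_0|}{\sigma^2}\Bigr).
\]
So $\RR\le CD$ by \eqref{eq:stab}, and Proposition \ref{prop:lower} gives $\M-4=\frac12(D+\RR)\le CD$. \qed

\medskip
\noindent\textbf{Proof of (i).}

\step{Long stadium curves.}
Join two parallel segments of length $l$, at distance $1$ from each other, by two semicircles. Points with abscissae $x,y\in[0,l]$ on opposite segments have $\rho^2=1+(x-y)^2$ and $\sigma=\frac\pi2+\min(x+y,2l-x-y)$. These pairs alone give
\[
\M\ge2\int_0^l\int_0^l\Bigl(\frac1{1+(x-y)^2}-\frac1{\sigma^2}\Bigr)dx\,dy=2\pi l-O(\log l).
\]
Their contribution to $\E_2$ is $8\int_0^l\int_0^l(1+(x-y)^2)^{-2}dx\,dy\le4\pi l$. Pairs on the same segment contribute nothing. Since $k\le\min(2,2/\rho)$ everywhere, pairs with a point on a semicircle contribute $O(1)$. Hence $\E_2\le4\pi l+O(1)$. Together with \eqref{eq:comp}, this shows that $\E_2\to\infty$ and $\M/\E_2\to\frac12$ as $l\to\infty$.

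\step{Rippled circles.}
For a large integer $j$ let $\delta:=j^{-1/4}$, and define $\Gamma$ by
\[
\Gamma'(s):=\exp\bigl(i(s+\delta\sin js)\bigr),\qquad s\in S_{2\pi}.
\]
The shift $s\mapsto s+2\pi/j$ multiplies $\int_0^{2\pi}\Gamma'$ by $e^{2\pi i/j}$. So this integral vanishes and $\Gamma$ is closed. From $|\Gamma'-e^{is}|\le\delta$ we get $\rho\ge\rho_0-\delta\sigma\ge\sigma/2$ for large $j$, so $\Gamma$ is simple.

On an arc of length $\sigma$ the tangent oscillates by at most $\eta:=\sigma+\delta\min(2,j\sigma)$. By \eqref{eq:omega}, both $1-b$ and $1-\rho/\sigma$ are at most $\frac32\eta^2$, and the same is true for the unit circle. Consequently $|f|\le C\eta^2$ and $|\partial_tf|\le C\eta^2/\sigma$, and
\[
\RR\le C\int_0^\pi\frac{\eta^4}{\sigma^2}\,d\sigma\le C(1+\delta^4j)=2C .
\]
On the other hand, for $0<x<1/j$,
\[
\int_0^{2\pi}|\Gamma'(s+x)-\Gamma'(s)|^2ds\ge\frac4{\pi^2}\int_0^{2\pi}\bigl(x+\delta\sin j(s+x)-\delta\sin js\bigr)^2ds\ge\frac{16}\pi\,\delta^2\sin^2\frac{jx}2 .
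\]
Thus $[\Gamma']_I^2\ge\delta^2j/C=\sqrt j/C$, and $\E_2\to\infty$ by \eqref{eq:reg}. Proposition \ref{prop:lower} now gives $\M=\frac18\E_2+O(1)$, so that $\M/\E_2\to\frac18$. This completes the proof of Theorem \ref{thm:comp}. \qed

\end{document}
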